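\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{p_{\mathrm{rad}}}
\newcommand{\pt}{p_{\mathrm{tan}}}
\newcommand{\hpr}{\widehat{p}_{\mathrm{rad}}}
\newcommand{\hpt}{\widehat{p}_{\mathrm{tan}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Min}{M_{\mathrm{in}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title{Multi-body steady states of Newtonian self-gravitating elastic matter with prescribed radii and masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider static, spherically symmetric systems of nested elastic bodies in Newtonian gravity. Alho and Calogero constructed such systems for the Seth model, under a sufficient condition on the inner radii of the shells. We replace this condition by a sharp one, valid for a general class of materials. We then give conditions on the materials under which all the radii and all the masses of the bodies can be prescribed arbitrarily, with no restriction on the strain. Under a monotonicity assumption, the conditions on the material of the shells are also necessary. For the compressible neo-Hookean model, all radii and masses are realized with positive pressures if and only if the Poisson ratio is at least $9/41$. Existence and uniqueness of shells with a given reference state are studied as well.
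\end{abstract}

\section{Introduction}

A spherically symmetric matter distribution is at rest under its own Newtonian gravity when the density $\rho$, the radial pressure $\pr$ and the tangential pressure $\pt$ satisfy
\begin{equation}\label{balance}
\pr'=\frac{2}{r}(\pt-\pr)-\rho\,\frac{m}{r^2},\qquad m(r)=4\pi\int_0^r\rho(s)s^2\,ds
\end{equation}
inside the matter, and $\pr$ vanishes where the matter meets vacuum. The gravitational constant is equal to one. In a fluid the two pressures agree, so that $\pr$ decreases outwards and no body can have an inner boundary. A solid can carry its weight by tangential pressure, and may therefore form any number of concentric shells around a ball or a cavity.

The first configurations of this kind with large strain were constructed by Alho and Calogero~\cite{AC18}, who used for this purpose a formulation of elasticity in Euler coordinates. Their theorem concerns the Seth model with positive Lam\'e coefficients. It states that the inner radius of a shell with reference inner radius $\cS$ must lie in an explicit interval $[r_{\min},\cS)$. Conversely, if the enclosed matter is contained in the region $r<r_{\min}$, then a shell exists for all inner radii in some interval $[r_{\min},r_{\max})$. The number $r_{\max}$ is not determined, and the outer radius and the mass of the shell are outcomes of the construction.

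In this paper we ask which multi-body configurations exist, and for which materials. In Section~\ref{defsec} we introduce a class of admissible materials, defined essentially by radial ellipticity and the Baker-Ericksen inequality. Section~\ref{exsec} shows that it contains the Seth, Signorini and linear models, as well as Hadamard models with a power-law volumetric term. In Section~\ref{mainsec} we first obtain a sharp criterion for adding a shell with a given inner radius (Theorem~\ref{addshell}). Our main result is Theorem~\ref{main}: for a large class of materials, {\it arbitrary} radii $r_0<\dots<r_{2n-1}$ and {\it arbitrary} masses $M_1,\dots,M_n$ are realized by an $n$-body steady state. No stored energy function is needed, and no rate of growth is imposed on the material of the shells. Theorem~\ref{sharp} is a converse. Among the materials which satisfy a monotonicity assumption, it characterizes those for which all systems of shells exist with positive pressures. In Section~\ref{refsec} we prescribe the reference state of a shell instead of its support, and give conditions for the existence and the uniqueness of an equilibrium. We do not determine whether the steady state with given radii and masses is unique.

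We close the Introduction with some related literature. The existence of single balls with given central density has been extended to other materials in~\cite{AC19,SC}; see also~\cite{ACL}, and~\cite{ANPR} for General Relativity. Multiple equilibria of a ball are studied in~\cite{JKCG}, and energy minimizers in~\cite{CL} and, in the radial case, in~\cite{NS}. Bodies close to their reference state were obtained from the implicit function theorem in~\cite{BS}. The same method gives weakly gravitating shells~\cite{LVK,Le}. Numerical multi-body solutions can be found in~\cite{AnC,Lil}. We are not aware of an earlier extension of the multi-body theorem of~\cite{AC18} beyond the Seth model, nor of an existence theorem for elastic shells with prescribed support and large prescribed mass. Our proofs combine shooting, as used for radial cavitation by Stuart~\cite{St}, with the continuation principle of Leray and Schauder~\cite{LS}.

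\section{Spherically symmetric equilibria of admissible elastic matter}\label{defsec}

Following~\cite{AC18}, a homogeneous elastic material is described by two constitutive functions $\hpr(\delta,\eta)$, $\hpt(\delta,\eta)$ on $(0,\infty)^2$. It is hyperelastic if there is a function $w$ such that
\begin{equation}\label{hyper}
\hpr=\delta^2\partial_\delta w,\qquad \hpt-\hpr=\tfrac32\,\delta\eta\,\partial_\eta w.
\end{equation}
We assume throughout that $\hpr,\hpt$ are smooth and satisfy the isotropy conditions
\begin{equation}\label{iso}
\hpr(\delta,\delta)=\hpt(\delta,\delta)=:F(\delta),\qquad \partial_\eta(\hpr+2\hpt)(\delta,\delta)=0.
\end{equation}
The second condition is used only at the center of a ball. For hyperelastic materials it follows from the first one~\cite[Theorem~1]{AC19}. We write
\[
x=\eta^{1/3},\qquad y=\delta/\eta .
\]

\begin{definition}\label{admissible}
The material is called admissible if there is an open set $\U\subseteq(0,\infty)^2$, containing the set $\{\hpr\ge0\}$, such that
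\begin{itemize}
\item[(A1)] $\partial_\delta\hpr>0$ in $\U$;
\item[(A2)] $\hpt-\hpr$ has the sign of $\eta-\delta$ in $\U$;
\item[(A3)] $F(\delta)$ has the sign of $\delta-1$;
\item[(A4)] the values $x\ge1$ for which $\hpr(\cdot,x^3)$ has a zero form an interval $[1,X)$, $1<X\le\infty$.
\end{itemize}
\end{definition}

Here (A1) is radial ellipticity and (A2) is the Baker-Ericksen inequality. In all statements below the materials are assumed to be admissible.

By (A1), if $\hpr(\delta,\eta)\ge0$, then $\hpr(\cdot,\eta)$ is strictly increasing on $[\delta,\infty)$. Hence $\hpr(\cdot,x^3)$ has at most one zero, which we denote by $\delta_0(x)$. By the implicit function theorem, $\delta_0$ is smooth on an open interval containing $[1,X)$. By (A3), $x^3-\delta_0(x)$ has the sign of $x-1$ whenever $\delta_0(x)$ exists, and
\begin{align}
&\delta<\eta\ \text{ and }\ \hpr(\delta,\eta)\ge0\quad\Rightarrow\quad x>1,\label{fact1}\\
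&x\ge1\ \text{ and }\ \hpr(\delta,\eta)\le0\quad\Rightarrow\quad x<X\ \text{ and }\ \delta\le\delta_0(x).\label{fact2}
\end{align}
The points $(\delta_0(x),x^3)$ are the possible states of the material at a free surface. Our criteria are expressed through the functions
\[
y_0(x)=\frac{\delta_0(x)}{x^3},\qquad Q(x)=\hpt(\delta_0(x),x^3),\qquad H(x)=\frac{2Q(x)}{x\,\delta_0(x)}.
\]
We have $Q(1)=H(1)=0$, while $y_0<1$ and $Q,H>0$ on $(1,X)$. For $1<\bar x<X$ we set
\[
\mathcal{D}(\bar x)=\{(\delta,x^3):1\le x\le\bar x,\ \delta_0(x)\le\delta\le x^3\},
\]
which is a compact subset of $\U$.

\begin{definition}\label{bodydef}
Let $0<r_-<r_+$, $\K,\cS>0$ and $\Min\ge0$. A shell with support $[r_-,r_+]$, reference density $\K$ and reference inner radius $\cS$, surrounding the mass $\Min$, is given by a positive function $\delta\in C^0([r_-,r_+])\cap C^1((r_-,r_+))$ with the following properties. If
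\[
\eta(r)=\frac{1}{r^3}\Big(\cS^3+3\int_{r_-}^r\delta(s)s^2ds\Big),\qquad m(r)=\Min+4\pi\K\int_{r_-}^r\delta(s)s^2ds,
\]
then $(\delta,\eta)$ takes values in $\U$, the functions $\rho=\K\delta$, $\pr=\hpr(\delta,\eta)$, $\pt=\hpt(\delta,\eta)$ solve the differential equation in~\eqref{balance}, and $\pr(r_\pm)=0$. A ball is defined in the same way, with $r_-=\cS=\Min=0$, $\eta(0)=\delta(0)$, and without the condition $\pr(r_-)=0$.

A body is a shell or a ball, and its mass is $M=m(r_+)-\Min$. It is called compressed if $\pr,\pt>0$ on $(r_-,r_+)$ and, in the case of a ball, at the center.
\end{definition}

\begin{definition}\label{nbodydef}
An $n$-body equilibrium with radii $0\le r_0<r_1<\dots<r_{2n-1}$ and masses $M_1,\dots,M_n$ consists of bodies $\mathfrak{B}_1,\dots,\mathfrak{B}_n$, possibly of different materials, such that $\mathfrak{B}_j$ has support $[r_{2j-2},r_{2j-1}]$ and mass $M_j$, and surrounds the mass $M_1+\dots+M_{j-1}$. It is called an $n$-body matter distribution if all the bodies are compressed.
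\end{definition}

{\it Remark.} The $n$-body matter distributions are those of~\cite[Definition~1]{AC18}; for them the requirement $(\delta,\eta)\in\U$ is automatic. The only difference is that we ask the density to be positive up to the boundary. This leaves out the limiting Seth shells with inner radius exactly $r_{\min}$, which are treated in~\cite{AC18}. In an equilibrium we also allow radial tension.

For the continuation argument we let the gravitational constant be a parameter $\varepsilon\in[0,1]$; it equals $1$ unless otherwise stated. The equations in a body are then
\begin{equation}\label{system}
r\pr'=2(\pt-\pr)-\varepsilon\K\delta\,\frac mr,\qquad rx'=-x(1-y),\qquad m'=4\pi\K\delta r^2 .
\end{equation}
The first equation can be written as
\begin{equation}\label{eqdelta}
r\,\partial_\delta\hpr\,\delta'=\Upsilon(\delta,\eta)-\varepsilon\K\delta\,\frac mr,\qquad \Upsilon=2(\hpt-\hpr)+3(\eta-\delta)\partial_\eta\hpr,
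\end{equation}
so the system is regular for $r>0$ and $(\delta,\eta)\in\U$. Solutions are always understood to take values in $\U$. The initial value problem at $r=0$ is treated in Appendix~\ref{app}.

The reference radius $R=rx$ satisfies $rR'=yR>0$. In a shell it ranges over $[\cS,\cT]$, where $\cT^3=\cS^3+3M/(4\pi\K)$. Using it as independent variable we obtain the equivalent system
\begin{equation}\label{lagr}
R\frac{dx}{dR}=x-\frac{x^4}{\delta},\qquad R\frac{d\pr}{dR}=\frac{2(\pt-\pr)}{y}-\varepsilon x^4g(R),
\end{equation}
where
\[
g(R)=\frac{\K m}{R}=\frac{\K}{R}\Big(\Min+\frac{4\pi}{3}\K(R^3-\cS^3)\Big).
\]

We now list the further constitutive conditions that appear in the theorems.
\begin{itemize}
\item[(G)] $X=\infty$ and, for each $L>0$, $\hpt\to\infty$ as $\eta\to\infty$, uniformly over the states in $\U$ with $\delta\le\eta$ and $|\hpr|\le L$.
\item[(P)] $(1-y_0)\,xH'\ge y_0H$ on $(1,X)$.
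\item[(T)] $\U=(0,\infty)^2$ and one of the following holds:
\begin{itemize}
\item[(T1)] $\hpr(\delta,\eta)\to-\infty$ as $\delta\to0$, for each $\eta\ge1$;
\item[(T2)] for each $\bar\eta>1$ there is $c>0$ such that $\Upsilon\ge c$ when $\delta\le c$ and $1\le\eta\le\bar\eta$.
\end{itemize}
\item[(M)] $Q$ is strictly increasing on $[1,X)$, and there is a constant $C$ such that $|\hpt-Q(x)|\le C|\hpr|$ at the states in $\U$ with $\delta\le\eta$ and $1\le x<X$.
\item[(U)] Among the states with $\delta\le\eta$ and $1\le x<X$ at which $\hpr/x^4$ has any given non-negative value, $N=2(\hpr+\hpt)/(x\delta)$ is a strictly increasing function of $x$.
\end{itemize}

{\it Remark.} Condition (G) says that infinite tangential compression requires infinite stress. Condition (P) governs the sign of the radial pressure; note that it implies $H'>0$. Condition (T) prevents a body under tension from tearing. Condition (M) is used only in the converse theorem, and (U) only for uniqueness. If $\U=(0,\infty)^2$, the inequality in (M) follows by integration from $|\partial_\delta\hpt|\le C\partial_\delta\hpr$ for $\delta\le\eta$.

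\section{Examples of admissible constitutive functions}\label{exsec}

The constitutive functions below are taken from~\cite[Section~3]{AC18}, and all of them satisfy~\eqref{iso}. We denote the Lam\'e coefficients by $\lambda,\mu$ and the Poisson ratio by $\nu=\lambda/(2\lambda+2\mu)$. We assume $\mu>0$ and $-1<\nu<1/2$, and we put $t=x^2$.

\subsubsection*{Seth materials}
Let $p_0=(3\lambda+2\mu)/2$ and $k=\lambda/p_0=2\nu/(1+\nu)<2/3$. Then
\[
\hpr=p_0\big(kt+(1-k)ty^2-1\big),\qquad \hpt-\hpr=\mu t(1-y^2).
\]
The material is admissible with $\U=(0,\infty)^2$. We have $X=k^{-1/2}$ if $\nu>0$, and $X=\infty$ if $\nu\le0$. As $\delta\to0$, $\Upsilon\to2(\lambda+\mu)t$ locally uniformly, so (T) holds. Moreover
\begin{equation}\label{sethQ}
y_0^2=\frac{1-kt}{(1-k)t},\qquad Q=\frac{\mu(t-1)}{1-k},\qquad H=\frac{2\mu(t-1)}{t^{3/2}\sqrt{(1-k)(1-kt)}},
\end{equation}
and
\begin{equation}\label{sethlin}
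\hpt-\hpr=Q-b\,\hpr,\qquad b=\frac{2\mu}{\lambda+2\mu}\in(0,3/2).
\end{equation}
Thus (M) holds, and $Q$ is unbounded if and only if $\nu\le0$. Next,
\begin{equation}\label{sethH}
\frac{xH'}{H}=\frac{2kt^2-(4k+1)t+3}{(t-1)(1-kt)},\qquad \frac{y_0}{1-y_0}\le\frac{1+3y_0^2}{2(1-y_0^2)}=\frac{t+3-4kt}{2(t-1)}.
\end{equation}
Hence (P) holds if $k(5-4k)t^2-(3+k)t+3\ge0$ for all $t$. The discriminant of this polynomial is $49k^2-54k+9$, which is negative for $1/4\le k<2/3$. So (P) holds for $\nu\ge1/7$.

Finally, (U) holds for $\nu\ge1/3$. Indeed, let $P=\hpr/p_0$. The relevant states are those with $1\le t<1/k\le2$ and $0\le P\le t-1$, and $N$ is a positive multiple of
\[
\big((1-2\nu)(t-1)+P\big)\,t^{-3/2}(1-kt+P)^{-1/2}.
\]
For fixed $P/t^2$ the variable $t$ ranges over an interval, because $(t-1)/t^2$ increases on $[1,2]$. On this interval, for $t>1$,
\[
t\,\frac{d}{dt}\log N=\frac{(1-2\nu)(2-t)}{(1-2\nu)(t-1)+P}+\frac{1-P}{2(1-kt+P)}>0 .
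\]

\subsubsection*{Hadamard materials}
Let $\alpha>0$, $\beta\ge0$ and $\gamma>1/3$. With a power-law volumetric term, the Hadamard model is hyperelastic with
\[
\hpr=(\alpha+2\beta)\delta^\gamma-\frac{\alpha x^4+2\beta x^2}{\delta},\qquad \hpt-\hpr=\frac{\alpha x^4+\beta x^2}{\delta}(1-y^2).
\]
It is admissible with $\U=(0,\infty)^2$, $X=\infty$, and it satisfies (T1). If $x\to\infty$ with $\hpr$ bounded, then $(\alpha+2\beta)\delta^{\gamma+1}\sim\alpha x^4$. Hence $y\to0$ and $\hpt\to\infty$, which is (G).

\subsubsection*{Compressible neo-Hookean materials}
By this name we mean the Hadamard materials above with $\beta=0$. In this case $\alpha=\mu$, $\gamma=1/(1-2\nu)$ and
\[
\hpr=\mu\Big(\delta^\gamma-\frac{x^4}{\delta}\Big),\qquad \hpt=\mu\Big(\delta^\gamma-\frac{\delta}{x^2}\Big).
\]
Letting $\theta=3-4/(\gamma+1)=(1+\nu)/(1-\nu)$, we find
\begin{equation}\label{neoH}
y_0=x^{-\theta},\qquad Q=\mu x(x^\theta-x^{-\theta}),\qquad H=2\mu\,\frac{x^{2\theta}-1}{x^3}.
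\end{equation}
Since $|\partial_\delta\hpt|\le\partial_\delta\hpr$ for $\delta\le\eta$, (M) holds. As $xH'/H=2\theta/(1-y_0^2)-3$, condition (P) says that $2\theta\ge3+y_0-2y_0^2$ for all $y_0\in(0,1)$. The maximum of the right hand side is $25/8$, so
\begin{equation}\label{neoP}
\text{(P)}\quad\Leftrightarrow\quad\theta\ge25/16\quad\Leftrightarrow\quad\nu\ge9/41.
\end{equation}
To check (U), fix $\hpr/(\mu x^4)=c\ge0$ and let $\sigma=1+c\delta$. Then $x^4=\delta^{\gamma+1}/\sigma$ is strictly increasing in $\delta$, and
\[
\frac{N}{2\mu}=\delta^{(3\gamma-5)/4}\big(2\sigma^{1/4}-\sigma^{-3/4}\big)-x^{-3}.
\]
Hence (U) holds if $\gamma\ge5/3$, that is, if $\nu\ge1/5$.

\subsubsection*{Signorini materials and linear constitutive functions}
For the quasi-linear Signorini model, where $\nu>-5/8$, put $s=ty^2$ and $c=1+4\nu\in(-3/2,3)$. Then
\[
\frac{8\hpr}{\lambda+\mu}=3s^2+4st-4t^2+2c(2t-s)-3-2c,\qquad \hpt-\hpr=\frac{\lambda+\mu}{2}(t-s)(2t+s-c).
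\]
Conditions (A1) and (A2) hold in $\U=\{2t+s>c\}$. The first polynomial is convex in $s$ and negative at $s=0$. If $c>2t$, its value at $s=c-2t$ is $(c-3)(c+1)<0$. Hence $\hpr<0$ outside $\U$, and $X=\infty$. At $s=t$ the polynomial equals $(t-1)(3t+3+2c)$, which gives (A3). The model is therefore admissible.

So is the linear model $\hpr=(\lambda+2\mu)(\delta-1)-\frac43\mu(\eta-1)$, $\hpt-\hpr=2\mu(\eta-\delta)$, with $\U=(0,\infty)^2$ and $X=\infty$. The Saint Venant-Kirchhoff model is not admissible, since it violates (A1) at large compression.

\section{Analysis of multi-body equilibria}\label{mainsec}

We begin with some {\it a priori} properties. The inequality $\delta<\eta$ was proved for the Seth model in~\cite{AC18} and for balls in~\cite{AC19,SC}. The bound for balls in~\eqref{Gamma} adapts a classical estimate of the central pressure of a star~\cite{Ch}.

\begin{lemma}\label{apriori}
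Let $0<\varepsilon\le1$.
\begin{itemize}
\item[(i)] Along a solution of~\eqref{system} with $m(r_-)\ge0$, the inequality $\delta<\eta$ is preserved as $r\ge r_-$ increases.
\item[(ii)] In every body $x>1$, and $\delta<\eta$ for $r>0$. In particular $x$ is strictly decreasing, and $\pt>\pr$ for $r>0$.
\item[(iii)] Every body satisfies
\begin{equation}\label{bounds}
|\pr|\le L,\qquad \pr(r_-)+2\int_{r_-}^{r_+}(\pt-\pr)\frac{dr}{r}\le L,
\end{equation}
where
\begin{equation}\label{Gamma}
L=\frac{(\Min+M)^2-\Min^2}{8\pi r_-^4}\ \text{ for a shell},\qquad L=\frac{3M^2}{8\pi r_+^4}\,x(0)^4\ \text{ for a ball}.
\end{equation}
\end{itemize}
If $\varepsilon=0$, then along a solution with $\pr(r_-)=0$, or with regular center, $\pr(r)$ has the sign of $x(r_-)-1$ for all $r>r_-$. In particular $\delta=\eta\equiv1$ in every body.
\end{lemma}

\begin{proof}
(i) At a radius $r>r_-$ where $\delta=\eta$ we have $\eta'=0$, while $\delta'<0$ by~\eqref{eqdelta}.

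(ii) Suppose that a shell has $\delta(r_-)\ge\eta(r_-)$. By (i) there is $r_*\in[r_-,r_+]$ such that $\delta\ge\eta$ on $[r_-,r_*]$ and $\delta<\eta$ on $(r_*,r_+]$. By (A2), $\pr'<0$ on $(r_-,r_*]$. Hence $r_*<r_+$ and $F(\eta(r_*))=\pr(r_*)\le0$. It follows that $x(r_+)<x(r_*)\le1$, which contradicts~\eqref{fact1} at $r_+$. Thus $\delta(r_-)<\eta(r_-)$. In a ball, $\delta<\eta$ for small $r>0$ by Lemma~\ref{center} in the Appendix. In both cases (i) gives $\delta<\eta$ up to $r_+$. So $x$ decreases, and $x(r_+)>1$ by~\eqref{fact1}.

(iii) We have
\begin{equation}\label{integrated}
\pr(r)=\Big[\pr(r_-)+2\int_{r_-}^r(\pt-\pr)\frac{ds}{s}\Big]-\varepsilon\int_{r_-}^r\frac{mm'}{4\pi s^4}\,ds .
\end{equation}
This is the difference of two non-negative, non-decreasing functions, which agree at $r_+$. It therefore suffices to bound the last integral by $L$. For a shell use $s\ge r_-$. For a ball, $m(s)/M=\eta(s)s^3/(\eta(r_+)r_+^3)\le(x(0)s/r_+)^3$, so that $s\ge r_+(m/M)^{1/3}/x(0)$. Integrating in $m$ gives~\eqref{Gamma}.

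If $\varepsilon=0$, the points with $\delta=\eta$ are constant solutions, so $\eta-\delta$ has a constant sign. By (A2) this is the sign of $\pr'$. If $\pr(r_-)=0$, it is also the sign of $x(r_-)-1$. A solution with regular center is constant by Lemma~\ref{center}, and then (A3) applies.
\end{proof}

Near a radius $r>0$ at which $\pr$ vanishes we have $\delta=\delta_0(x)+O(|\pr|)$, by (A1). Hence~\eqref{system} gives
\begin{equation}\label{phi}
r^2\pr'=\delta_0(x)\,\varphi+O(|\pr|),\qquad \varphi=RH(x)-\varepsilon\K m .
\end{equation}
Wherever $1<x<X$, the function $\varphi$ satisfies
\begin{equation}\label{phiprime}
r\varphi'=R\big(yH-(1-y)xH'\big)-4\pi\varepsilon\K^2\delta r^3 .
\end{equation}

We can now decide when a compressed shell can be placed around a given matter distribution. The enclosed matter may be of any type, provided it lies in the region $r<r_-$, since it enters only through its mass.

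\begin{theorem}\label{addshell}
Let $\K,\cS,r_->0$ and $\Min\ge0$ be given, and let $x_0=\cS/r_-$. There is at most one compressed shell with these data, and there is none unless $1<x_0<X$. Assume $1<x_0<X$.
\begin{itemize}
\item[(i)] The shell exists if
\begin{equation}\label{criterion}
\cS H(\cS/r_-)>\K\Min,
\end{equation}
and it does not exist if the opposite strict inequality holds. If $\Min=0$, or if (P) holds, then~\eqref{criterion} is necessary and sufficient.
\item[(ii)] More precisely, let $\xi$ solve $R\,d\xi/dR=\xi-\xi/y_0(\xi)$, $\xi(\cS)=x_0$, and put
\[
\psi(R)=R\big(H(\xi(R))-g(R)\big).
\]
The shell exists if $\psi>0$ on some interval $(\cS,\cS+\ell)$, and it does not exist if $\psi\le0$ on such an interval. For real analytic constitutive functions one of these two cases always occurs.
\end{itemize}
The outer radius of the shell satisfies $\cT/x_0<r_+<\cT$.
\end{theorem}

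\begin{proof}
The condition $\pr(r_-)=0$ and Lemma~\ref{apriori}(ii) give $1<x_0<X$ and $\delta(r_-)=\delta_0(x_0)$. The initial data for~\eqref{system} are thus determined, and $r_+$ must be the first zero of $\pr$ after $r_-$. This proves uniqueness.

Consider the solution with these initial data. We claim that it defines a compressed shell as soon as $\pr>0$ immediately to the right of $r_-$. As long as $\pr>0$, Lemma~\ref{apriori}(i) and~\eqref{fact1} show that $(\delta,\eta)$ stays in the compact set $\mathcal{D}(x_0)$. Hence the solution can be continued, $\pt-\pr$ is positive and bounded, and $\delta$ is bounded away from zero. It follows that
\[
r\pr'\le C-c\,\frac{r^3-r_-^3}{r}
\]
for some constants $C,c>0$. So $\pr$ vanishes at a finite radius $r_+$, and the claim is proved. The bounds on $r_+$ are the inequalities $1<x(r_+)<x_0$.

It remains to find the sign of $\pr$ near $r_-$. By~\eqref{lagr} and~\eqref{phi}, for $R$ near $\cS$,
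\[
\frac{d\pr}{dR}=\omega\psi+O(|\pr|+|x-\xi|),\qquad \frac{d(x-\xi)}{dR}=O(|\pr|+|x-\xi|),
\]
where $\omega=\delta_0(x)/(ryR)$ is continuous and positive. Gr\"onwall's inequality gives $|\pr|+|x-\xi|\le C\int_\cS^R|\psi|$. Therefore
\[
\pr=\int_\cS^R\omega\psi+O\Big((R-\cS)\int_\cS^R|\psi|\Big).
\]
This proves the two alternatives in (ii). They are exhaustive when $\psi$ is analytic. Finally, $\psi(\cS)=\cS H(x_0)-\K\Min$, which is positive if $\Min=0$. Under (P) we have
\[
\psi'=H-\frac{1-y_0}{y_0}\,\xi H'-4\pi\K^2R^2<0 .
\]
Thus (i) follows from (ii).
\end{proof}

We turn to the boundary value problem in which the support and the mass are prescribed. The next two lemmas provide the necessary compactness.

\begin{lemma}\label{positive}
If (P) holds and $0<\varepsilon\le1$, then every body is compressed.
\end{lemma}

\begin{proof}
At the center of a ball $\pr=\pt=F(\eta)>0$. At a point where $\pr\le0$, Lemma~\ref{apriori}(ii) and~\eqref{fact2} give $1<x<X$ and $y\le y_0(x)$. As $H,H'>0$, it follows from (P) and~\eqref{phiprime} that $\varphi'<0$ at this point.

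Suppose that $\pr<0$ somewhere, and let $(s_1,s_2)$ be a component of the set $\{\pr<0\}$. Then $s_1>0$ and $\pr(s_1)=\pr(s_2)=0$. By~\eqref{phi}, $\varphi(s_1)\le0\le\varphi(s_2)$, although $\varphi$ is strictly decreasing on $[s_1,s_2]$. Hence $\pr\ge0$.

If $\pr(s)=0$ at an interior point $s$, then $\pr'(s)=0$ and $\varphi(s)=0$. Now~\eqref{phi} gives $s^2\pr''(s)=\delta(s)\varphi'(s)<0$, which is impossible at a minimum. Thus $\pt>\pr>0$ in the interior.
\end{proof}

\begin{lemma}\label{compact}
Assume (P) or (T). Fix $M$, $\Min$ and $\bar x\in(1,X)$, and fix either the radii $r_\pm$ or the parameters $\K,\cS>0$. For all bodies with these data, with $\varepsilon\in[0,1]$ and with $x(r_-)\le\bar x$, the states $(\delta,\eta)$ lie in a fixed compact subset of $\U$, and $\K$ lies in a fixed compact subset of $(0,\infty)$.
\end{lemma}

\begin{proof}
The case $\varepsilon=0$ is trivial, so let $\varepsilon>0$. We have $1\le\eta\le\bar x^3$ and $\delta\le\eta$. As $M=4\pi\K\int\delta r^2dr$, the statement on $\K$ follows from that on the states. Under (P) the states lie in $\mathcal{D}(\bar x)$, by Lemma~\ref{positive}. Under (T) we need a positive lower bound on $\delta$. Note that if $\K,\cS$ are fixed, then $\cS/\bar x\le r\le\cT$. In all cases the constant $L$ in~\eqref{Gamma} is therefore bounded.

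Assume (T1). By (A1) and compactness, the limit in (T1) is uniform for $\eta\in[1,\bar x^3]$. So the inequality $\pr\ge-L$ bounds $\delta$ from below.

Assume (T2), and let $c_0=\min_{[1,\bar x]}\delta_0$, so that $\delta(r_\pm)\ge c_0$. We first bound $\K$ from above when the radii are fixed. For a ball, $\eta(r_+)>1$ gives $\K<3M/(4\pi r_+^3)$. For a shell,~\eqref{eqdelta} gives $\delta'\le C$ wherever $\delta\ge c_0/2$, with $C$ independent of $\K$. Hence $\delta\ge c_0/2$ on $[r_+-\ell,r_+]$ for a fixed $\ell>0$, and $M\ge2\pi\K c_0r_-^2\ell$. Thus $\K$ is bounded, and so is $\K m/r$. By (T2) and~\eqref{eqdelta} there is a fixed $c_1\in(0,c_0)$ such that $\delta'>0$ wherever $\delta\le c_1$. We conclude that $\delta\ge c_1$.
\end{proof}

\begin{lemma}\label{degree}
Assume (P) or (T), and fix $r_\pm$, $M$, $\Min$. Suppose that for some $\bar x\in(1,X)$ no body with these data and $\varepsilon\in(0,1]$ has $x(r_-)=\bar x$. Then there is a body with these data and $\varepsilon=1$.
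\end{lemma}

\begin{proof}
Choose $\underline{x}<1$ such that $\delta_0(x)$ is defined and $(x^3,x^3)\in\U$ for $\underline{x}<x<X$. For
\[
(\varepsilon,x_0,\K)\in[0,1]\times(\underline{x},\bar x)\times(0,\infty)
\]
we solve~\eqref{system} with $x(r_-)=x_0$ and $m(r_-)=\Min$. For a shell we take $\delta(r_-)=\delta_0(x_0)$ and $\cS=r_-x_0$. For a ball we take the solution of Lemma~\ref{center} with $\delta(0)=x_0^3$. The set $\mathcal{O}$ of parameters for which the solution exists on $[r_-,r_+]$ is relatively open, and
\[
\Phi_\varepsilon(x_0,\K)=\big(\pr(r_+),\ m(r_+)-\Min-M\big)
\]
is continuous on $\mathcal{O}$. Its zero set $\mathcal{Z}$ corresponds to the bodies with the given data and $x(r_-)<\bar x$.

The set $\mathcal{Z}$ is compact. Indeed, by Lemmas~\ref{apriori} and~\ref{compact}, any sequence in $\mathcal{Z}$ has a subsequence converging to a point with $1\le x_0\le\bar x$ and $0<\K<\infty$. The corresponding solutions stay in a compact subset of $\U$. By continuous dependence, the limit solution exists on $[r_-,r_+]$ and is a body. Moreover $x_0\ne\bar x$: this is the hypothesis if $\varepsilon>0$, and $x_0=1$ if $\varepsilon=0$.

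Let $\mathcal{N}$ be a relatively open neighborhood of $\mathcal{Z}$ with compact closure in $\mathcal{O}$, and let $\mathcal{N}_\varepsilon$ be its sections. There are no zeros on the relative boundary of $\mathcal{N}$. By homotopy invariance~\cite{LS}, the Brouwer degree $\deg(\Phi_\varepsilon,\mathcal{N}_\varepsilon,0)$ is thus independent of $\varepsilon$.

For $\varepsilon=0$ the function $\delta$ does not depend on $\K$, so
\[
\Phi_0=\big(f(x_0),\ \K V(x_0)-M\big),
\]
where $V>0$ and, by Lemma~\ref{apriori}, $f(x_0)$ has the sign of $x_0-1$. The only zero is $(1,M/V(1))$. The linear homotopy from $\Phi_0$ to $(x_0-1,\K V(1)-M)$ has no other zero, so the degree equals $1$. Hence $\Phi_1$ has a zero.
\end{proof}

We are ready to prove our main result.

\begin{theorem}\label{main}
Let $n\ge1$, and let the radii $0\le r_0<r_1<\dots<r_{2n-1}$ and the masses $M_1,\dots,M_n>0$ be arbitrary. For each $j=1,\dots,n$ choose a material which satisfies (G) and at least one of (P), (T). If $r_0=0$, assume also that the first material satisfies
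\begin{equation}\label{core}
\sup_{\delta>1}\frac{F(\delta)}{\delta^{4/3}}>\frac{3M_1^2}{8\pi r_1^4}.
\end{equation}
Then there is an $n$-body equilibrium with these radii, masses and materials. If all the materials satisfy (P), it is an $n$-body matter distribution.
\end{theorem}

\begin{proof}
Since the enclosed masses are prescribed, the bodies can be constructed one at a time. By Lemmas~\ref{positive} and~\ref{degree}, we only have to find $\bar x$ for each of them.

For a shell, the constant $L$ in~\eqref{Gamma} depends only on the prescribed data. By~\eqref{bounds}, every shell with these data and $\varepsilon\in(0,1]$ contains a point at which
\[
|\pr|\le L,\qquad \pt\le L+\frac{L}{2\log(r_+/r_-)}.
\]
By (G), $x\le C$ at this point, with $C$ independent of $\varepsilon$, $\K$ and $\cS$. As $R=rx$ is increasing, $x(r_-)\le Cr_+/r_-$. Any larger $\bar x>1$ will do.

For a ball,~\eqref{bounds} gives $F(x(0)^3)\le3M_1^2x(0)^4/(8\pi r_1^4)$. By~\eqref{core} there is $\bar x>1$ which violates this inequality.
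\end{proof}

{\it Remark.} Condition~\eqref{core} holds for all $M_1,r_1$ when $F(\delta)/\delta^{4/3}$ is unbounded above. We do not claim that it is necessary. The proof also shows that the shells can be placed around any given static ball, whatever its matter model.

The next theorem shows that the assumptions on the shells cannot be improved within the class (M).

\begin{theorem}\label{sharp}
For a material which satisfies (M), the following statements are equivalent.
\begin{itemize}
\item[(a)] For all $n$, all radii $0<r_0<\dots<r_{2n-1}$ and all masses $M_1,\dots,M_n>0$, there is an $n$-body matter distribution of this material with these radii and masses.
\item[(b)] Statement (a) holds for $n=2$.
\item[(c)] $Q$ is unbounded and (P) holds.
\end{itemize}
If the material also satisfies (T), then the statements (a), (b) with ``equilibrium'' in place of ``matter distribution'' are both equivalent to the unboundedness of $Q$.
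\end{theorem}

\begin{proof}
Taking $\delta=\eta$ in (M) gives $Q(x)\le(1+C)F(x^3)$. So if $Q$ is unbounded, then $X=\infty$ and $Q\to\infty$, and (G) follows from (M). All the existence statements are thus consequences of Theorem~\ref{main}.

For the converse we study thin shells. Fix $\Min>0$ and $\bar\rho>0$, and suppose that for all small $\ell>0$ there is a shell around the mass $\Min$ with support $[1,1+\ell]$ and mean density $\bar\rho$. Both versions of (b) provide such shells. As $\ell\to0$ we have $M\sim4\pi\bar\rho\,\ell$, so $\pr\to0$ uniformly by~\eqref{bounds}. Evaluating~\eqref{integrated} at $r=1+\ell$ and using (M), we obtain
\begin{equation}\label{thin}
\frac{2}{\ell}\int_1^{1+\ell}Q(x(r))\,dr\to\bar\rho\,\Min .
\end{equation}
The right hand side is arbitrary, so $Q$ is unbounded.

Assume now that (b) holds, so that the shells can be taken compressed, and that (P) fails at some $x_*\in(1,X)$. Choose $\bar\rho>0$ so small that
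\[
\kappa:=x_*\big(y_0H-(1-y_0)xH'\big)\big|_{x=x_*}-\frac{4\pi\bar\rho^2}{\delta_0(x_*)}>0,
\]
and let $\Min=2Q(x_*)/\bar\rho$. In the shell we have $x(1)/(1+\ell)\le x\le x(1)$. Since $Q$ is strictly increasing,~\eqref{thin} implies that $x\to x_*$ uniformly. As $0\le\pr\to0$, it follows that $\delta\to\delta_0(x_*)$ uniformly, and hence that $\K\to\bar\rho/\delta_0(x_*)$. By~\eqref{phiprime}, $\varphi'\to\kappa$ uniformly. Thus $\varphi$ is strictly increasing for small $\ell$. But in a compressed shell~\eqref{phi} gives $\varphi(1)\ge0\ge\varphi(1+\ell)$, a contradiction.
\end{proof}

Together with~\eqref{neoH} and~\eqref{neoP}, the last two theorems give the following result. For the ball we use that $F=\mu(\delta^\gamma-\delta^{1/3})$, and that $\gamma>4/3$ when $\nu>1/8$.

\begin{corollary}
Consider a compressible neo-Hookean material with $-1<\nu<1/2$. All radii with $r_0>0$ and all masses are realized by an $n$-body equilibrium, and $r_0=0$ is allowed if $\nu>1/8$. All radii with $r_0\ge0$ and all masses are realized by an $n$-body matter distribution, for every $n$, if and only if $\nu\ge9/41$.
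\end{corollary}

For the model studied in~\cite{AC18} we obtain the following.

\begin{corollary}
Consider a Seth material, and let $k$, $b$, $H$ be as in Section~\ref{exsec}.
\begin{itemize}
\item[(i)] If $\nu\ge1/7$, the inner radii of the compressed shells with given $\K,\cS,\Min$ form the interval $(r_{\min},r_{\max})$, where $r_{\min}=\sqrt{k}\,\cS$ and $r_{\max}$ is the unique root of $\cS H(\cS/r)=\K\Min$ in $(r_{\min},\cS]$. If $0<\nu\le1/30$, the set of inner radii is disconnected for some $\Min$.
\item[(ii)] All radii with $r_0>0$ and all masses are realized by an $n$-body equilibrium, for every $n$, if and only if $\nu\le0$.
\item[(iii)] Let $\nu>0$, $q=r_+/r_-$, and let $L$ be given by~\eqref{Gamma}. A shell with data $r_\pm,M,\Min$ exists if
\[
L<\frac{2\mu}{1-k}\int_1^q s^{2b-1}\Big(\frac{1}{ks^2}-1\Big)_+ds,
\qquad\text{and only if}\qquad
L<\frac{2\mu}{k}\,q^{4-2b}\int_1^qs^{2b-1}ds .
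\]
The ratio of the two bounds tends to $1$ as $q\to1$. The shell is compressed if $\nu\ge1/7$.
\end{itemize}
\end{corollary}

\begin{proof}
(i) For $\nu>0$ we have $H(1)=0$ and $H\to\infty$ as $x\to X$. For $\nu\ge1/7$ condition (P) holds, so $H$ is strictly increasing and Theorem~\ref{addshell}(i) applies. For $0<\nu\le1/30$, the numerator of $xH'/H$ in~\eqref{sethH} is negative at $t=1+1/(4k)<1/k$. Hence, for a suitable $\Min$, the function $\cS H-\K\Min$ takes in turn positive, negative and positive values. We apply Theorem~\ref{addshell}(i) again.

(ii) This follows from Theorem~\ref{sharp} and~\eqref{sethQ}.

(iii) By~\eqref{system} and~\eqref{sethlin}, $(r^{2b}\pr)'=2r^{2b-1}Q(x)-\varepsilon r^{2b-4}mm'/(4\pi)$. Integrating over the shell, with $s=r/r_-$ and $2b<4$, we find
\[
\varepsilon\,q^{2b-4}L\le2\int_1^qs^{2b-1}Q(x)\,ds\le\varepsilon L .
\]
As $Q<\mu/k$, the first inequality gives the necessary condition. Moreover $x\ge\max(1,x(r_-)/s)$. So, under the sufficient condition, the second inequality keeps $x(r_-)$ away from $X=k^{-1/2}$, uniformly in $\varepsilon$. Lemmas~\ref{degree} and~\ref{positive} complete the proof.
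\end{proof}

\section{Analysis of shells with given reference state}\label{refsec}

We now prescribe $\K$, $\cS$ and $M$, and therefore $\cT$. A shell with these data will be called an equilibrium of the reference state $(\K,\cS,M)$ around the mass $\Min$. The function $g$ in~\eqref{lagr} is then known, and so is the number
\[
\Lambda=\max_{\cS\le R\le\cT}\Big(g(R)+3\int_R^\cT g(s)\frac{ds}{s}\Big).
\]

\begin{theorem}\label{reference}
Assume (P) or (T), and let $\K,\cS,M>0$ and $\Min\ge0$.
\begin{itemize}
\item[(i)] If there is an equilibrium around $\Min$, then there is one around every smaller non-negative mass.
\item[(ii)] There is no equilibrium if $\min_{[\cS,\cT]}g>\sup_{(1,X)}H$.
\item[(iii)] If the material is hyperelastic, there is an equilibrium whenever
\[
\Lambda<\sup_{1<x<X}\frac{1}{x-1}\int_1^xH(s)\,ds .
\]
\end{itemize}
In particular, suppose that the material is hyperelastic, that $X=\infty$, and that $H(x)$ has a limit in $[0,\infty]$ as $x\to\infty$. Then every reference state has an equilibrium around every mass if and only if this limit is infinite.
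\end{theorem}

\begin{proof}
We use the argument of Lemma~\ref{degree} with one shooting parameter. Solve~\eqref{lagr} with $x=x_0$, $\delta=\delta_0(x_0)$ at $R=\cS$, and let $\Phi_\varepsilon(x_0)$ be the value of $\pr$ at $R=\cT$. This function is defined and continuous on the relatively open set of those $(\varepsilon,x_0)$ for which the solution reaches $\cT$. By Lemma~\ref{apriori}, $\Phi_0(x_0)$ has the sign of $x_0-1$. Hence $\Phi_1$ has a zero if there is a relatively open subset $\mathcal{O}$ of the domain which contains $(0,1)$ and in which the zero set of $\Phi$ is compact. By Lemma~\ref{compact}, the zeros with $x_0\le\bar x$ form a compact set for each $\bar x\in(1,X)$.

(i) We use the given equilibrium as a barrier, as in the method of upper and lower solutions. Denote its variables by a tilde, and let $g<\tilde g$ correspond to the smaller mass. Let $\mathcal{O}$ be the set of parameters for which $x<\tilde x$ on $[\cS,\cT]$. It contains $(0,1)$, because $\tilde x>1$. A limit of zeros in $\mathcal{O}$ is a zero with $x\le\tilde x$, and we have to exclude that $x=\tilde x$ at some $R_*$.

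At such a point $\delta=\tilde\delta$. If $R_*$ is interior, this follows from $dx/dR=d\tilde x/dR$; at an endpoint both densities equal $\delta_0(x)$. By~\eqref{lagr}, at $R_*$ we then have
\[
\frac{d(x-\tilde x)}{dR}=0,\qquad \partial_\delta\hpr\,\frac{d(\delta-\tilde\delta)}{dR}=\frac{x^4(\tilde g-\varepsilon g)}{R}>0,\qquad \frac{d^2(x-\tilde x)}{dR^2}=\frac{x^4}{R\delta^2}\frac{d(\delta-\tilde\delta)}{dR}>0 .
\]
This contradicts $x\le\tilde x$.

(ii) By~\eqref{phi}, $\pr'$ would be negative at every zero of $\pr$. So $\pr$ cannot vanish twice.

(iii) Let $W(x)=w(\delta_0(x),x^3)$ and $E=w+\pr(\delta^{-1}-\eta^{-1})$. From~\eqref{hyper} we get $W'=H$. Using~\eqref{hyper},~\eqref{system} and $\delta^{-1}-\eta^{-1}=-r\eta'/(3\delta\eta)$, we compute
\[
E'=\frac{2(\pt-\pr)-r\pr'}{3\delta\eta}\,\eta'+\frac{\pr}{\eta^2}\,\eta'=\Big(\varepsilon g+\frac{3\pr}{x^4}\Big)x' .
\]
Without gravity this is a form of the radial conservation law used by Ball~\cite{Ball}. In a shell $\pt>\pr$ and $x$ decreases, so~\eqref{lagr} gives $\pr\le x^4\int_R^\cT g(s)\,ds/s$. Since $E=W(x)$ at $r_\pm$, we obtain
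\begin{equation}\label{slope}
W(x(r_-))-W(x(r_+))\le\Lambda\,\big(x(r_-)-x(r_+)\big)
\end{equation}
for all $\varepsilon\in(0,1]$. By hypothesis there is $x_1\in(1,X)$ with $W(x_1)-\Lambda x_1>W(1)-\Lambda$. Let $\bar x>1$ be the smallest maximum point of $W(x)-\Lambda x$ on $[1,x_1]$. As $1<x(r_+)<x(r_-)$, the inequality~\eqref{slope} excludes $x(r_-)=\bar x$. We can therefore take for $\mathcal{O}$ the part of the domain where $x_0<\bar x$.

The last statement follows from (iii) if the limit is infinite. If it is finite, it follows from (ii) and $g\ge\K\Min/\cT$.
\end{proof}

Our last theorem concerns uniqueness. The weight $x^4=\eta^{4/3}$ in condition (U) is suggested by the role of the exponent $4/3$ for fluid stars~\cite{Ch}.

\begin{theorem}\label{unique}
If (U) holds, then the mass of the compressed shells with given $\K,\cS,\Min$ is a strictly decreasing function of the inner radius. In particular, each reference state has at most one compressed equilibrium around a given mass. Conversely, if $H$ fails to be non-decreasing on $(1,X)$, then some reference state has two compressed equilibria with $\Min=0$.
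\end{theorem}

\begin{proof}
Let $u=\pr/x^4$. The system~\eqref{lagr} becomes
\[
R\frac{dx}{dR}=x-\frac{x^4}{\delta},\qquad R\frac{du}{dR}=N-4u-g .
\]
Consider two compressed shells with the same $\K,\cS,\Min$ and with $\tilde x>x$ at $R=\cS$. At a point where $\tilde u=u$ and $\tilde x>x$, the derivative of $\tilde u-u$ is positive by (U). This applies in particular at $R=\cS$. At a point where $\tilde x=x$ and $\tilde u>u$ we have $\tilde\delta>\delta$, so the derivative of $\tilde x-x$ is positive. The two differences cannot vanish together, by uniqueness for the initial value problem. Hence both are positive on $(\cS,\min(\cT,\tilde\cT)]$. As $u\ge0$ and $\tilde u(\tilde\cT)=0$, this forces $\tilde\cT>\cT$, which is the first claim.

For the converse, recall that $H(1)=0$ and $H>0$ on $(1,X)$. So there are $h>0$ and $1<x_1<x_2<x_3<X$ with $H(x_1)<h<H(x_2)$ and $H(x_3)<h$. Take $\cS=1$, $\cT=1+\ell$, $2\pi\K^2\ell=h$, and let $\zeta=(R-1)/\ell$. Then $g=2h\zeta+O(\ell)$. For small $\ell$ and $x_0\in[x_1,x_3]$, the solution of~\eqref{lagr} with $x=x_0$, $\pr=0$ at $R=1$ exists on $[1,\cT]$, and
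\[
\frac{d\pr}{dR}=x_0^4\big(H(x_0)-2h\zeta\big)+O(\ell)
\]
uniformly. The value of $\pr$ at $\cT$ is thus $\ell x_0^4(H(x_0)-h)+O(\ell^2)$. It vanishes for some $x_0\in(x_1,x_2)$ and for some $x_0\in(x_2,x_3)$. For these values $H(x_0)=h+O(\ell)$, so $d\pr/dR=x_0^4h(1-2\zeta)+O(\ell)$. Integrating from the nearer endpoint shows that $\pr>0$ on $(1,\cT)$. Hence both equilibria are compressed.
\end{proof}

For the neo-Hookean model,~\eqref{neoH} shows that the limit of $H$ at infinity is $\infty$ for $\nu>1/5$, $2\mu$ for $\nu=1/5$, and $0$ for $\nu<1/5$. Combining Theorems~\ref{reference} and~\ref{unique} with Lemma~\ref{positive} and Section~\ref{exsec}, we arrive at the following.

\begin{corollary}
For a compressible neo-Hookean material:
\begin{itemize}
\item[(i)] every reference state has an equilibrium around every mass if and only if $\nu>1/5$;
\item[(ii)] every reference state has at most one compressed equilibrium around every mass if and only if $\nu\ge1/5$;
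\item[(iii)] if $\nu\ge9/41$, every reference state has exactly one equilibrium around every mass, and this equilibrium is compressed.
\end{itemize}
For a Seth material with $\nu\ge1/3$, every reference state has at most one equilibrium around every mass.
\end{corollary}

{\it Remark.} When the reference states of $n$ shells are given, these results apply to the $j$th shell with $\Min=M_1+\dots+M_{j-1}$. The supports are now part of the solution. The shells form an $n$-body equilibrium precisely when their supports turn out to be disjoint and in the given order.

\appendix
\section{Appendix: Solutions with regular center}\label{app}

Local existence at the center is known in various forms~\cite{AC18,AC19}. We include a proof because we need continuous dependence on the parameters. It rests on the cancellation observed in~\cite[Theorem~1]{AC19}.

\begin{lemma}\label{center}
Let $(\delta_c,\delta_c)\in\U$, $\K>0$ and $\varepsilon\in[0,1]$. On some interval $[0,r_*]$ there is a unique solution of~\eqref{system} with $m=\frac{4\pi}{3}\K\eta r^3$ for which $\delta,\eta$ are continuous and $\delta(0)=\eta(0)=\delta_c$. The radius $r_*$ can be chosen locally uniformly in $(\varepsilon,\delta_c,\K)$, and the solution depends continuously on these parameters. If $\varepsilon=0$, then $\delta=\eta\equiv\delta_c$. If $\varepsilon>0$, then $\delta<\eta$ for small $r>0$.
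\end{lemma}

\begin{proof}
Let $d=\eta-\delta$. By~\eqref{iso}, $\Upsilon$ and $\partial_\eta\Upsilon$ vanish when $d=0$. Hence~\eqref{eqdelta} takes the form
\[
\delta'=B\,\frac{d^2}{r}-\varepsilon\K^2Ar,\qquad A=\frac{4\pi\delta\eta}{3\,\partial_\delta\hpr}>0,
\]
where $A,B$ are smooth functions of $(\delta,\eta)$ near $(\delta_c,\delta_c)$. Moreover $r\eta'=-3d$, so $(r^3d)'=-r^3\delta'$. For a continuous solution, $D(r)=\sup_{[0,r]}|d|$ therefore satisfies $D\le C(r^2+D^2)$. Since $D\to0$, it follows that $d=O(r^2)$. The problem is thus equivalent to the following equation for $v=d/r^2\in C^0([0,r_*])$:
\[
v(r)=\frac{1}{r^5}\int_0^r\big(\varepsilon\K^2As^4-Bv^2s^6\big)\,ds,\qquad \eta=\delta_c-3\int_0^rsv\,ds,\qquad \delta=\eta-r^2v .
\]
Consider the set $\|v\|_\infty\le1+\K^2A(\delta_c,\delta_c)$. For small $r_*$ the right hand side maps this set into itself, with Lipschitz constant $O(r_*^2)$, uniformly for nearby values of the parameters. The contraction principle gives existence, uniqueness and continuous dependence. Finally $v\equiv0$ if $\varepsilon=0$, while $v(0)=\varepsilon\K^2A(\delta_c,\delta_c)/5>0$ if $\varepsilon>0$.
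\end{proof}

\begin{thebibliography}{99}

\bibitem{AC18} A.~Alho, S.~Calogero: Multi-body spherically symmetric steady states of Newtonian self-gravitating elastic matter. Commun. Math. Phys. {\bf 371} (2019); arXiv:1807.03062

\bibitem{AC19} A.~Alho, S.~Calogero: Static self-gravitating Newtonian elastic balls. Arch. Ration. Mech. Anal. {\bf 238} (2020); arXiv:1907.09970

\bibitem{ACL} A.~Alho, S.~Calogero, A.~Liljenberg: Self-gravitating static balls of power-law elastic matter. Adv. Theor. Math. Phys. {\bf 26}, 2885--2908 (2022)

\bibitem{ANPR} A.~Alho, J.~Nat\'ario, P.~Pani, G.~Raposo: Spherically symmetric elastic bodies in general relativity. arXiv:2307.03146

\bibitem{AnC} H.~Andr\'easson, S.~Calogero: Spherically symmetric steady states of John elastic bodies in general relativity. arXiv:1403.2565

\bibitem{Ball} J.~M.~Ball: Discontinuous equilibrium solutions and cavitation in nonlinear elasticity. Philos. Trans. Roy. Soc. London Ser. A {\bf 306}, 557--611 (1982)

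\bibitem{BS} R.~Beig, B.~G.~Schmidt: Static, self-gravitating elastic bodies. Proc. R. Soc. Lond. A {\bf 459} (2003); arXiv:gr-qc/0202024

\bibitem{SC} S.~Calogero: On self-gravitating polytropic elastic balls. Ann. Henri Poincar\'e {\bf 23} (2022); arXiv:2104.11126

\bibitem{CL} S.~Calogero, T.~Leonori: Ground states of self-gravitating elastic bodies. arXiv:1208.1792

\bibitem{Ch} S.~Chandrasekhar: {\it An Introduction to the Study of Stellar Structure}. University of Chicago Press (1939)

\bibitem{JKCG} F.~Jia, O.~Kodio, S.~J.~Chapman, A.~Goriely: On the figure of elastic planets I: gravitational collapse and infinitely many equilibria. Proc. R. Soc. A {\bf 475} (2019)

\bibitem{Le} A.~T.~Le: Relativistic elastic shells: material support and cavity geometry. arXiv:2605.25417

\bibitem{LS} J.~Leray, J.~Schauder: Topologie et \'equations fonctionnelles. Ann. Sci. \'Ecole Norm. Sup. {\bf 51}, 45--78 (1934)

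\bibitem{Lil} A.~Liljenberg: {\it Spherically Symmetric Self-Gravitating Elastic Bodies: A Numerical Investigation}. Master's thesis, Chalmers University of Technology (2020)

\bibitem{LVK} C.~M.~Losert-Valiente Kroon: Static elastic shells in Einsteinian and Newtonian gravity. arXiv:gr-qc/0603103

\bibitem{NS} P.~V.~Negr\'on-Marrero, J.~Sivaloganathan: Cavitation of a spherical body under mechanical and self-gravitational forces. Proc. Roy. Soc. Edinburgh Sect. A, published online (2024)

\bibitem{St} C.~A.~Stuart: Radially symmetric cavitation for hyperelastic materials. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2}, 33--66 (1985)

\end{thebibliography}

\end{document}
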